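\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title{Nilpotent slices with many Jordan blocks and Hilbert schemes}
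\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manolescu showed that a regular semisimple orbit meets the transverse slice at a nilpotent with two Jordan blocks in an open subset of a Hilbert scheme of points on a Milnor fiber. We extend this to all semisimple orbits in $\mathfrak{sl}_N$ and to nilpotents with any number of blocks, provided the middle blocks have nearly the same size, and we determine the image. In particular, the manifolds underlying symplectic $\mathfrak{sl}(k)$ link homology are open subsets of Hilbert schemes for every $k$. For all other nilpotents we obtain an algebraic open embedding after multiplying by an affine space, and, without that factor, a holomorphic open embedding of each relatively compact open subset.
\end{abstract}

\maketitle

\section{Introduction}

The symplectic Khovanov cohomology of Seidel and Smith \cite{SS} is a link invariant defined by Floer theory in an affine variety. This variety is cut out of a regular semisimple adjoint orbit by a transverse slice at a nilpotent with two equal Jordan blocks. Manolescu \cite[Theorem 1.1]{M1} proved that it is an open subset of the Hilbert scheme of points on a Milnor fiber of type $A$, and that the same holds when the two blocks are unequal. His description has become a standard tool. It enters, for instance, the identification of the invariant with Khovanov cohomology in characteristic zero \cite{AS}.

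The embedding has been revisited several times. Jackson \cite{Ja} found analogues for two-block nilpotents in the orthogonal and symplectic Lie algebras. Thomas \cite{T} gave a geometric construction of it, and Bielawski \cite{Bi} treated slices to certain sums of two orbits. Yamagishi \cite{Y} matched the singularities of sub-subregular slices of type $ADE$ with those of Hilbert schemes of two points.

Slices with more blocks are needed in knot theory as well. The symplectic $\mathfrak{sl}(k)$ homology of \cite{M2} uses a nilpotent with $k$ equal blocks, and an orbit with repeated eigenvalues. Alishahi, Hendricks and Mak \cite[Section 1]{AHM} recently remarked that they know of no Hilbert scheme description of this theory, and that this prevents them from extending one of the localization spectral sequences available for $k=2$. The purpose of this paper is to construct Hilbert scheme embeddings for any number of blocks and any eigenvalue multiplicities.

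Let $\mu=(\mu_1\geq\dots\geq\mu_k>0)$ be a partition of $N$ with $k\geq2$, and let $\cS_\mu\subset\mathfrak{gl}_N$ be a transverse slice at a nilpotent of Jordan type $\mu$. Choose distinct complex numbers $\tau=(\tau_1,\dots,\tau_\ell)$ and positive integers $\nu=(\nu_1,\dots,\nu_\ell)$ with sum $N$. Let
$$\cY=\cY^\nu_{\mu,\tau}\subset\cS_\mu$$
be the set of diagonalizable matrices in the slice that have eigenvalue $\tau_s$ with multiplicity $\nu_s$. Orbits in $\mathfrak{sl}_N$ are the case $\sum\nu_s\tau_s=0$. We always assume that $\cY$ is nonempty. It is then smooth of dimension $2n$, where
\begin{equation}\label{dimn}
n=n(\mu)-\sum_s\binom{\nu_s}{2},\qquad n(\mu)=\sum_i(i-1)\mu_i.
\end{equation}
The Milnor fiber associated to $\tau$ is the surface
$$S_\tau=\{(x,y,z)\in\C^3: xy=p(z)\},\qquad p(z)=\prod_s(z-\tau_s).$$

\begin{definition}
The partition $\mu$ is {\bf balanced} if its middle parts $\mu_2,\dots,\mu_{k-1}$ are all equal, or become so after one of them is changed by $1$.
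\end{definition}

The largest and smallest parts are unrestricted. Partitions with at most three parts, rectangles and hooks are balanced, and so is every partition of $N\leq7$.

\begin{theorem}\label{main}
Let $\mu$ be balanced, and let $\tau$ and $\nu$ be arbitrary. Then $\cY^\nu_{\mu,\tau}$ is isomorphic to a Zariski open subset of $\Hilb^n(S_\tau)$. This subset consists of the subschemes on which no nonzero element of $L$ vanishes, where $L$ is the $n$-dimensional space of sections of a line bundle given in (\ref{defL}).
\end{theorem}

Manolescu's theorem is the case $k=2$, $\nu=(1,\dots,1)$, and there our map is his. At the other extreme, taking $\mu=(1,\dots,1)$ shows that every semisimple adjoint orbit of $\mathfrak{sl}_N$ is open in a Hilbert scheme of points on a Milnor fiber. Both sides of Theorem~\ref{main} are quiver varieties (see \cite{MV} and \cite[Section 2]{M1}), so we also get many new examples for the question in \cite[Section 2]{M1}, which asks when one quiver variety is open in another.

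For the manifolds of \cite{M2} the image has a simple form. Let $p=p_1p_2$, where $p_1$ and $p_2$ are monic of degree $m$. Give the roots of $p_1$ multiplicity $1$ and the roots of $p_2$ multiplicity $k-1$, and take $\mu=(m,\dots,m)$ with $k$ parts. The resulting variety $\cY_{m,k,\tau}$ is the one that computes the symplectic $\mathfrak{sl}(k)$ homology of the closure of an $m$-strand braid. Consider the morphism
$$\pi:S_\tau\to\PP^1\times\PP^1,\qquad \pi(x,y,z)=\bigl([x:p_2(z)],\,[z:1]\bigr),$$
whose first component can also be written $[p_1(z):y]$.

\begin{corollary}\label{slk}
The variety $\cY_{m,k,\tau}$ is isomorphic to the open subset of $\Hilb^{m(k-1)}(S_\tau)$ formed by the subschemes that do not lie on the pullback under $\pi$ of any curve of bidegree $(k-2,m-1)$.
\end{corollary}

Thus the same surface serves for all $k$, and only the number of points changes.

Like the embedding in \cite{M1}, ours extends over the locus where eigenvalues collide. Let $\mathcal H_n$ be the relative Hilbert scheme of $n$ points for the family of surfaces $xy=p(z)$, with $p$ ranging over all monic polynomials of degree $N$.

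\begin{theorem}\label{families}
If $\mu$ is balanced, there is an open embedding $\cS_\mu\to\mathcal H_{n(\mu)}$ that lies over the characteristic polynomial map. In particular, the nilpotent cone of $\mathfrak{sl}_N$ is an open subscheme of the Hilbert scheme of $\binom N2$ points on the Kleinian singularity $xy=z^N$.
\end{theorem}

Next, we drop the condition on $\mu$. Set
$$d(\mu)=\sum_{1<i<j<k}(\mu_i-\mu_j).$$

\begin{theorem}\label{general}
Let $\mu$ be any partition with $k\geq3$ parts, let $\tau$ and $\nu$ be arbitrary, and write $d=d(\mu)$.

(a) Let $\tau'$ be obtained from $\tau$ by adding any $\mu_2-\mu_{k-1}$ new distinct points. Then $\cY^\nu_{\mu,\tau}\times\C^{2d}$ is isomorphic to a Zariski open subset of $\Hilb^{n+d}(S_{\tau'})$.

(b) Every relatively compact open subset of $\cY^\nu_{\mu,\tau}$ is biholomorphic to an open subset of $\Hilb^n(S_\tau)$.
\end{theorem}

The proofs represent a point of the slice by a $k\times k$ polynomial matrix $M(z)$, and attach to it the zero scheme of one row of the adjugate of $M(z)-xJ$, where $J$ is a Jordan block. This recipe comes from Sklyanin's separation of variables \cite{Sk}. It is known to give \emph{birational} maps from the phase spaces of integrable systems to Hilbert schemes \cite{GNR, HM}. Our task is to show that, for the slices above and after dividing out the fixed part of the zero scheme, the map is defined everywhere and has an explicit inverse. We use two other existing ideas. Section~\ref{sec:plane} is in substance a case of the description of cells in $\Hilb(\C^2)$ by Hilbert--Burch matrices, due to Conca and Valla \cite{CV} and Oszer \cite{O}. Section~\ref{sec:stab} uses the multiplication of slices in the affine Grassmannian \cite{BFN}, which Krylov and Perunov \cite{KP} used to build open covers. We give direct proofs of what we need from both.

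Two questions remain open. First, for unbalanced $\mu$ we do not know whether all of $\cY$ embeds in $\Hilb^n(S_\tau)$. The smallest undecided partition is $(3,3,1,1)$. Second, Corollary~\ref{slk} describes only the ambient manifold of symplectic $\mathfrak{sl}(k)$ homology. It would be useful to describe the Lagrangians in the same terms, as was done for $k=2$ in \cite{M1}.

\section{Nilpotent slices and Milnor fibers}

In this section we fix a model for the slice and define the open set that appears in Theorem~\ref{main}. The partition $\mu$ is arbitrary. The letter $R$ denotes a commutative $\C$-algebra, and $O(z^a)$ denotes a Laurent series in $z^{-1}$ of degree at most $a$.

\subsection{Slices as polynomial matrices.}\label{sec:slice}
Let $\cS_\mu$ be the affine space of $k\times k$ matrices $M$ of polynomials in $z$ such that
\begin{equation}\label{slice}
\deg\bigl(M_{ij}-\delta_{ij}z^{\mu_i}\bigr)<\min(\mu_i,\mu_j).
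\end{equation}
Its dimension is $\sum_{i,j}\min(\mu_i,\mu_j)=N+2n(\mu)$. Its origin is $z^\mu=\diag(z^{\mu_1},\dots,z^{\mu_k})$.

\begin{lemma}\label{division}
Let $M\in\cS_\mu(R)$. Then $\det M$ is monic of degree $N$. Every $v\in R[z]^k$ can be written uniquely as $Mc+r$ with $c,r\in R[z]^k$ and $\deg r_i<\mu_i$ for all $i$. The degree conditions on $r$ are equivalent to $M^{-1}r=O(z^{-1})$.
\end{lemma}

\begin{proof}
We have $z^{-\mu}M=1+O(z^{-1})$, which gives the first and last claims. It follows that $c$ must be the polynomial part of $M^{-1}v$, and this choice works.
\end{proof}

So $\coker M=R[z]^k/MR[z]^k$ has basis $z^be_i$, $0\leq b<\mu_i$. Let $A_M$ be the matrix of multiplication by $z$ in this basis. Its characteristic polynomial is $\det M$. The map $M\mapsto A_M$ identifies $\cS_\mu$ with an affine subspace of $\mathfrak{gl}_N$ through a nilpotent of type $\mu$. This is the slice of Mirkovi\'c and Vybornov \cite{MV}. Up to coordinate conventions, it is also the slice used in \cite{SS, M1, M2}.

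Let us recall why it is transverse to all orbits. Its tangent space is spanned by the matrix units $z^{\mu_j-1}e_j\mapsto z^be_i$ with $b<\min(\mu_i,\mu_j)$. Under the trace form, these are dual to the module maps $e_i\mapsto z^{\mu_j-1-b}e_j$, which form a basis of the centralizer of the nilpotent. This gives transversality at the origin. The action
\begin{equation}\label{scale}
\rho_t(M)(z)=\diag(t^{\mu_1},\dots,t^{\mu_k})\,M(z/t),\qquad t\in\C^*,
\end{equation}
replaces $A_M$ by $tA_M$, conjugated by a diagonal matrix depending only on $t$. It contracts $\cS_\mu$ to the origin as $t\to0$, so transversality holds everywhere.

Our semisimple orbit has codimension $\sum\nu_s^2$. Hence $\cY$ is smooth of dimension $2n$, with $n$ as in (\ref{dimn}). Put
$$P(z)=\prod_s(z-\tau_s)^{\nu_s}.$$
The equations $p(A)=0$ and $\det(z-A)=P$ define the orbit as a scheme, since over any $R$ they say that $R^N$ splits into projective eigenmodules of ranks $\nu_s$. Therefore
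\begin{equation}\label{points}
\cY(R)=\{M\in\cS_\mu(R):\ \det M=P,\ \ pM^{-1}\text{ is a polynomial matrix}\}.
\end{equation}

Define
$$q_a(z)=\prod_s(z-\tau_s)^{\max(\nu_s-1-a,\,0)}\quad(a\in\mathbb Z),$$
$$\lambda_a=\mu_{a+2}+\dots+\mu_k\quad(0\leq a\leq k-1).$$
In particular $\lambda_{k-1}=0$, $\sum\lambda_a=n(\mu)$, and $q_{-b-1}=p^bP$ for $b\geq0$.

\begin{lemma}\label{minors}
If $M\in\cY(R)$ and $-1\leq a\leq k-1$, then every minor of $M$ of size $k-1-a$ is divisible by $q_a$. Moreover, $\deg q_a\leq\lambda_a$ for $0\leq a\leq k-1$.
\end{lemma}

\begin{proof}
Since $\cY$ is reduced, we may take $R=\C$. The matrix $M(\tau_s)$ has rank $k-\nu_s$. A square submatrix of size $k-1-a$ thus has corank at least $\nu_s-1-a$ at $\tau_s$, and its determinant vanishes there to at least that order. For the second claim, take any point of $\cY$. By Lemma~\ref{division}, its lower right minor of size $k-1-a$ is monic of degree $\lambda_a$.
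\end{proof}

\subsection{A line bundle on the Milnor fiber.}
Substituting $y=p(z)/x$, we regard the coordinate ring $\cO$ of $S_\tau$ as a subring of $\C[x^{\pm1},z]$:
$$\cO=\bigoplus_{a\geq0}x^a\C[z]\ \oplus\ \bigoplus_{b>0}y^b\C[z].$$
Let $E_s\subset S_\tau$ be the line $x=0$, $z=\tau_s$. Both $x$ and $z-\tau_s$ vanish to first order along $E_s$. The ideal of the divisor $\sum(\nu_s-1)E_s$ is homogeneous for the grading by powers of $x$, so it equals
\begin{equation}\label{bundle}
\cL=\bigoplus_{a\in\mathbb Z}x^aq_a(z)\,\C[z].
\end{equation}
It is an invertible $\cO$-module because $S_\tau$ is smooth.

Consider the following two subspaces of $\C[x,z]$:
$$F=\cL\cap\C[x,z]=\bigoplus_{a\geq0}x^aq_a\C[z],$$
$$\Lambda=\operatorname{span}\{x^az^b:\ 0\leq a\leq k-2,\ 0\leq b<\lambda_a\}.$$
The first is an ideal of colength $\sum_{a\geq0}\deg q_a=\sum\binom{\nu_s}2$, and the second has dimension $n(\mu)$. By Lemma~\ref{minors} and division by $q_a$, we have
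\begin{equation}\label{sum}
F+\Lambda=\C[x,z].
\end{equation}
Their intersection is the $n$-dimensional space
\begin{equation}\label{defL}
L=F\cap\Lambda=\operatorname{span}\{x^aq_a(z)z^b:\ 0\leq a\leq k-2,\ 0\leq b<\lambda_a-\deg q_a\}.
\end{equation}
As the $q_a$ are monic, all of this remains true after tensoring with $R$. We use the same letters for the resulting $R$-modules.

\subsection{The Hilbert scheme.}
We need two standard results.

\begin{fact}[Fogarty \cite{Fo}]\label{fogarty}
The Hilbert scheme of $n$ points on a smooth irreducible quasi-projective surface is smooth and irreducible of dimension $2n$.
\end{fact}

\begin{fact}[Haiman \cite{H}]\label{haiman}
The ideals $I$ with $\C[x,z]=I\oplus\Lambda$ form an affine open subset $U_\mu\subset\Hilb^{n(\mu)}(\C^2)$. Its coordinate ring is generated by the coefficients that express monomials, modulo $I$, in the monomial basis of $\Lambda$.
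\end{fact}

Since $\cL$ is invertible, the map $\Gamma\mapsto I_\Gamma\cL$ identifies the $R$-points of $\Hilb^n(S_\tau)$ with the $\cO$-submodules $\cI\subset\cL$ for which $\cL/\cI$ is projective of rank $n$ over $R$. Let $\cU\subset\Hilb^n(S_\tau)$ be the open subscheme on which $L\to\cL/\cI$ is an isomorphism. Thus
$$\cU(R)=\{\cO\text{-submodules }\cI\subset\cL:\ \cL=\cI\oplus L\}.$$
This is the open set in Theorem~\ref{main}.

\section{Cofactors and the Hilbert scheme of the plane}\label{sec:plane}

In this section we ignore the first column of $M$, and relate the remaining entries to ideals in $\C[x,z]$.

\subsection{The cofactor identity.}
Write $M=(h\,|\,T)$, where $h$ is the first column. The $k\times(k-1)$ matrices $T$ allowed by (\ref{slice}) form an affine space $\A_\mu$ of dimension $2n(\mu)$. We number their columns $2,\dots,k$, and denote the origin by $T_0$. Deleting the first row of $T$ leaves a square matrix $T'\in\cS_{(\mu_2,\dots,\mu_k)}$.

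Let $J$ be the $k\times k$ matrix with $J_{i,i+1}=1$ and all other entries zero. For $1\leq i\leq k$, let $G_i\in R[x,z]$ be the cofactor of the $(i,1)$ entry of $M-xJ$. It depends only on $T$. Set also
$$G_0=x^{-1}\det(M-xJ).$$
The row $(G_1,\dots,G_k)$ is the first row of the adjugate of $M-xJ$. Hence
\begin{equation}\label{key}
(G_1,\dots,G_k)\,M=x\,(G_0,\dots,G_{k-1}).
\end{equation}
This holds for an arbitrary polynomial column $h$.

As a polynomial in $x$, $G_k$ is monic of degree $k-1$, while $G_1,\dots,G_{k-1}$ have degree at most $k-2$. The element $G_0$ is $x^{-1}\det M$ plus a polynomial of degree at most $k-2$ in $x$. At $T=T_0$, the cofactors are the monomials
$$g_i=x^{i-1}z^{\lambda_{i-1}},\qquad\text{and}\qquad xg_i=z^{\mu_{i+1}}g_{i+1}\quad(i<k).$$

Let $I_T=(G_1,\dots,G_k)\subset R[x,z]$. The ideal $I_0=I_{T_0}$ is spanned by the monomials that are not in $\Lambda$. By (\ref{key}), each $xG_i$ with $1\leq i<k$ is an $R[z]$-combination of $G_1,\dots,G_k$. Therefore
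$$I_T=R[z]G_1+\dots+R[z]G_{k-1}+R[x,z]G_k.$$
Since $G_k$ is monic in $x$, we conclude that
\begin{equation}\label{trunc}
\{f\in I_T:\deg_xf<j\}=\sum_{i=1}^jR[z]G_i\qquad\text{for }j=k-1\text{ and }j=k.
\end{equation}

\subsection{First order deformations.}
The next lemma holds for all $\mu$.

\begin{lemma}\label{tangent}
Let $\dot T$ be a tangent vector to $\A_\mu$ at $T_0$, and let $\dot G_i$ be the derivatives of the cofactors along it. If $\dot G_i\in I_0$ for $1\leq i\leq k$, then $\dot T=0$.
\end{lemma}

\begin{proof}
Each $\dot G_j$ has degree at most $k-2$ in $x$, so $\dot G_j=\sum_{i=1}^{k-1}\theta_{ij}g_i$ with $\theta_{ij}\in\C[z]$. Put $\theta_{0j}=\theta_{kj}=0$. Differentiating the $j$th entry of (\ref{key}), for $j\geq2$, gives
$$z^{\mu_j}\dot G_j+\sum_ig_i\dot T_{ij}=x\dot G_{j-1}.$$
The $g_i$ are independent over $\C[z]$, and comparing their coefficients yields
$$\dot T_{ij}=z^{\mu_i}\theta_{i-1,j-1}-z^{\mu_j}\theta_{ij}.$$
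The right side is divisible by $z^{\min(\mu_i,\mu_j)}$, and the left side has smaller degree. So both vanish.
\end{proof}

\subsection{An affine chart.}
Here is the only step that uses the hypothesis on $\mu$.

\begin{proposition}\label{chart}
Suppose that $\mu$ is balanced. Then $T\mapsto I_T$ is an isomorphism $\A_\mu\to U_\mu$. For every $T\in\A_\mu(R)$, the cofactors $G_1,\dots,G_k$ are linearly independent over $R[z]$.
\end{proposition}

\begin{proof}
Give $z$ weight $1$ and $x$ weight $\xi$, chosen as follows. If the middle parts are all equal, or if there are none, let $\xi=\mu_2$. Otherwise all of them but one equal some $c$, and the remaining one is $c\pm1$. In that case let $\xi=c\pm1/k$, with the same sign. Let $w_i$ be the weight of $g_i$, so that
$$w_j-w_{j-1}=\xi-\mu_j\qquad(2\leq j\leq k).$$
In the first case the differences with $j<k$ vanish. In the second case they equal $\pm1/k$, except for one that equals $\mp(1-1/k)$. In both cases $\xi\geq\mu_k$. It follows that
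\begin{equation}\label{weights}
w_i-w_j<1\qquad\text{for }1\leq i\leq k-1,\ 1\leq j\leq k.
\end{equation}

Give the coordinate on $\A_\mu$ that multiplies $z^b$ in $T_{ij}$ the weight
$$w_{j-1}+\xi-w_i-b=w_j+\mu_j-w_i-b.$$
These weights are positive. Indeed, if $i<k$, then $b\leq\mu_j-1$ shows that the weight is at least $w_j-w_i+1$. If $i=k$, then $b\leq\mu_k-1$ and $w_k+\mu_k=w_{k-1}+\xi$ show that it is at least $w_{j-1}-w_{k-1}+1$. Both bounds are positive by (\ref{weights}).

For $j\geq2$, the $(i,j)$ entry of $M-xJ$ is now homogeneous of weight $w_{j-1}+\xi-w_i$. So $G_i$ is homogeneous as a polynomial in $x$, $z$ and the coordinates on $\A_\mu$, and its weight is $w_i$. Consequently, for any $T\in\A_\mu(R)$,
$$G_i=g_i+(\text{terms of lower weight in }x,z).$$

Modulo $I_T$, any monomial outside $\Lambda$ can therefore be replaced by terms of lower weight. The weights lie in $\frac1k\mathbb Z_{\geq0}$, so induction gives $R[x,z]=I_T+\Lambda$. If $c_1,\dots,c_k\in R[z]$ are not all zero, the top weight part of $\sum c_iG_i$ is a nonzero combination of the distinct monomials $z^bg_i$. None of these lies in $\Lambda$. This proves the independence of the $G_i$ and, by (\ref{trunc}), that $I_T\cap\Lambda=0$. We have obtained a morphism $\phi:\A_\mu\to U_\mu$.

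Because the $G_i$ are homogeneous, the generators in Fact~\ref{haiman} pull back to homogeneous polynomials. Hence $\phi^*\C[U_\mu]$ is a graded subalgebra of the positively graded polynomial ring $\C[\A_\mu]$. If $d\phi$ kills a tangent vector $\dot T$ at $T_0$, then $\dot G_i\in I_0$ for all $i$, so $\dot T=0$ by Lemma~\ref{tangent}. The subalgebra therefore spans the cotangent space at $T_0$, and by induction on weight it is the whole ring. Thus $\phi$ is a closed embedding. By Fact~\ref{fogarty}, $U_\mu$ is smooth and irreducible of dimension $2n(\mu)=\dim\A_\mu$, so $\phi$ is an isomorphism.
\end{proof}

\section{An open embedding}

We now bring back the first column of $M$. It will supply the action of $y$, which lifts a subscheme from the plane to the Milnor fiber.

\subsection{From matrices to subschemes.}
For $M\in\cY(R)$, define
$$\cI_M=\sum_{i=0}^k\cO\,G_i,\qquad K_M=\sum_{b\geq0}R[z]\,y^bG_0.$$

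\begin{proposition}\label{forward}
For any partition $\mu$ and any $M\in\cY(R)$, we have $\cI_M\subset\cL$ and $I_T\subset F$. Moreover,
$$\cL=F\oplus K_M,\qquad \cI_M=I_T\oplus K_M.$$
\end{proposition}

\begin{proof}
For $0\leq i\leq k$, the coefficient of $x^a$ in $G_i$ is a signed sum of minors of $M$ of size $k-1-a$. Lemma~\ref{minors} and (\ref{bundle}) give $G_i\in\cL$, which proves both inclusions.

The term of $y^bG_0$ with the lowest power of $x$ is $x^{-b-1}p^bP=x^{-b-1}q_{-b-1}$. It generates the corresponding summand of (\ref{bundle}) freely over $R[z]$. Eliminating the negative powers of $x$ one at a time, we get $\cL=F\oplus K_M$.

The space $I_T\oplus K_M$ lies in $\cI_M$ and contains all the $G_i$. It remains to see that it is stable under $x$ and $y$. For $x$, note that $xG_0\in I_T$ by (\ref{key}), and that $xy^bG_0=p\,y^{b-1}G_0$ for $b>0$. For $y$, clearly $yK_M\subset K_M$. Multiplying (\ref{key}) on the right by $x^{-1}pM^{-1}$ gives
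\begin{equation}\label{keyy}
y\,(G_1,\dots,G_k)=(G_0,\dots,G_{k-1})\,pM^{-1}.
\end{equation}
The matrix $pM^{-1}$ is polynomial by (\ref{points}). Hence
$$yI_T\subset I_T+R[x,z]G_0=I_T+R[z]G_0.\qedhere$$
\end{proof}

Now let $\mu$ be balanced. By Proposition~\ref{chart}, $R[x,z]=I_T\oplus\Lambda$. Since $I_T\subset F$, this gives $F=I_T\oplus L$, and therefore $\cL=\cI_M\oplus L$. The construction commutes with change of $R$, so it defines a morphism
$$j:\cY\to\cU,\qquad j(M)=\cI_M.$$

\subsection{From subschemes to matrices.}
The idea is to read (\ref{key}) as saying that $M$ is the matrix of multiplication by $x$ between two free $R[z]$-submodules of $\cI_M$.

\begin{proposition}\label{backward}
Let $\mu$ be balanced and $\cI\in\cU(R)$. There is a unique $M\in\cY(R)$ with $\cI_M=\cI$.
\end{proposition}

\begin{proof}
We first recover $T$. Let $I=\cI\cap R[x,z]=\cI\cap F$. This is an ideal of $R[x,z]$, and $F=I\oplus L$. By (\ref{sum}) we get $I+\Lambda=R[x,z]$. Also $I\cap\Lambda=I\cap L=0$. Proposition~\ref{chart} provides a unique $T\in\A_\mu(R)$ with $I=I_T$. Let $G_1,\dots,G_k$ be its cofactors.

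Next we recover the first column. Call an element $f\in\cI$ \emph{admissible} if $f-P/x$ is a polynomial in $x,z$ of degree at most $k-2$ in $x$. Admissible elements exist, because $P/x\in\cL=\cI\oplus L$. By (\ref{trunc}), they form a single coset of $\sum_{i=1}^{k-1}R[z]G_i$. If $f$ is admissible, then $xf\in I$ has degree at most $k-1$ in $x$. So
$$xf=\sum_{i=1}^kh_iG_i$$
for a unique column $h\in R[z]^k$. By (\ref{key}), adding $\sum_{j=2}^kc_jG_{j-1}$ to $f$ adds $Tc$ to $h$. Lemma~\ref{division}, applied to $T'$, shows that there is exactly one admissible $f$ for which
\begin{equation}\label{normal}
\deg h_i<\mu_i\qquad(2\leq i\leq k).
\end{equation}
Take this $f$, and set $M=(h\,|\,T)$. Expansion along the first column gives $\det(M-xJ)=xf$. Thus $G_0=f$, and setting $x=0$ gives $\det M=P$.

Let $T_1$ be the first row of $T$, and let $h'$ be the column $(h_2,\dots,h_k)$. The Schur complement formula reads
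$$h_1=P/\det T'+T_1(T')^{-1}h'.$$
The first term is $z^{\mu_1}+O(z^{\mu_1-1})$. The second is $O(z^{\mu_1-1})$, because the entries of $T_1$ have degree less than $\mu_1$ and $(T')^{-1}h'=O(z^{-1})$. So $h_1$ is monic of degree $\mu_1$. Together with (\ref{normal}), this says that $M\in\cS_\mu(R)$.

We check that $M\in\cY(R)$. The coefficient of $x^{-1}$ in any element of $\cL$ is a multiple of $P$. Combined with (\ref{trunc}), this shows that $G_0,\dots,G_{k-1}$ is an $R[z]$-basis for the elements of $\cI$ that involve only the powers $x^{-1},\dots,x^{k-2}$. The products $yG_1,\dots,yG_k$ are such elements. Hence
$$y\,(G_1,\dots,G_k)=(G_0,\dots,G_{k-1})\,M'$$
for a polynomial matrix $M'$. Multiply on the right by $M$ and use (\ref{key}). We find $M'M=xy=p$, so $pM^{-1}$ is polynomial, as (\ref{points}) requires.

Finally, $\cI_M\subset\cI$, and both are complements to $L$ in $\cL$. So they are equal.

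For uniqueness, suppose that $\cI=\cI_M$ for some $M=(h\,|\,T)\in\cY(R)$. Proposition~\ref{forward} gives $I=I_T$. The element $G_0$ is admissible, its column is $h$, and $h$ satisfies (\ref{normal}). So $M$ is the matrix constructed above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{backward}, $j:\cY\to\cU$ is bijective on $R$-points for every $R$. It is therefore an isomorphism.
\end{proof}

\subsection{Families.}
When all the multiplicities equal $1$, the roots of $p$ need not be distinct.

\begin{proof}[Proof of Theorem~\ref{families}]
Let $p=P\in R[z]$ be any monic polynomial of degree $N$. Set $q_a=p^{\max(-a,0)}$ and
$$\cL=\cO=R[x,y,z]/(xy-p)=\bigoplus_{a\in\mathbb Z}x^aq_aR[z].$$
Then $F=R[x,z]$ and $L=\Lambda$. Take (\ref{points}) as the definition of $\cY(R)$. Its second condition is now automatic, since $pM^{-1}$ is the adjugate of $M$. Lemma~\ref{minors} is trivially true.

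The proofs of Propositions~\ref{forward} and~\ref{backward} use nothing else about $p$. They give a bijection, natural in $R$, between the matrices $M\in\cS_\mu(R)$ with $\det M=p$ and the ideals of $\cO$ complementary to $\Lambda$. Letting $p$ vary, we see that $\cS_\mu$ represents the open subscheme of $\mathcal H_{n(\mu)}$ on which $\Lambda$ maps isomorphically to the ring of the subscheme. For the last assertion, take $\mu=(1,\dots,1)$, so that $\cS_\mu=\mathfrak{gl}_N$, and restrict to $p=z^N$.
\end{proof}

\subsection{Two examples.}
Let $k=2$ and $\nu=(1,\dots,1)$, and write $M=\left(\begin{smallmatrix}D&B\\C&A\end{smallmatrix}\right)$. Then
$$\cI_M=(G_0,G_1,G_2)=\bigl(y+C(z),\ A(z),\ x-B(z)\bigr).$$
In the coordinates $x=u+iv$, $y=-u+iv$, this is the ideal used in \cite{M1}. The space $L$ consists of the polynomials in $z$ of degree less than $n$, so we also recover the description of the image given there.

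The second example is the rectangular one.

\begin{proof}[Proof of Corollary~\ref{slk}]
For $0\leq a\leq k-2$ we have $\lambda_a=m(k-1-a)$ and $q_a=p_2^{k-2-a}$. Hence $n=m(k-1)$, and $L$ has basis
$$x^ap_2(z)^{k-2-a}z^b,\qquad 0\leq a\leq k-2,\quad 0\leq b\leq m-1.$$
The ideal $(x,p_2)\subset\cO$ defines the union of the lines $E_s$ over the roots of $p_2$. So it is invertible, and $\cL=(x,p_2)^{k-2}$. Its two generators define the first component of $\pi$. Thus $\cL\cong\pi^*\cO_{\PP^1\times\PP^1}(k-2,m-1)$, and $L$ is the pullback of the space of forms of bidegree $(k-2,m-1)$. Now apply Theorem~\ref{main}.
\end{proof}

\section{Arbitrary nilpotents}

In this section we prove Theorem~\ref{general}. For part (a) we enlarge $\mu$ until it is balanced. For part (b) we keep only the points of the zero scheme that lie near the origin.

\subsection{Stabilization.}\label{sec:stab}
Let $\cG$ be the group of $k\times k$ matrices of the form $1+O(z^{-1})$. Let $\cG_+$, $\cG_0$ and $\cG_-$ be its upper unitriangular, diagonal and lower unitriangular subgroups. For $\kappa\in\mathbb Z^k$, set
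$$\cW_\kappa=\cG_+\,\cG_0\,z^\kappa\,\cG_-.$$
An element of $\cW_\kappa$ has a unique Gauss decomposition $\alpha\eta\beta$, with $\alpha\in\cG_+$, $\eta\in\cG_0z^\kappa$ and $\beta\in\cG_-$.

\begin{lemma}\label{gauss}
If $\kappa_1\geq\dots\geq\kappa_k$, then $\cW_\kappa$ consists of the matrices with
$$M_{ij}=\delta_{ij}z^{\kappa_i}+O(z^{\min(\kappa_i,\kappa_j)-1}).$$
In particular $\cW_0=\cG$, and $\cS_\mu$ is the set of polynomial matrices in $\cW_\mu$.
\end{lemma}

\begin{proof}
If $M=\alpha\eta\beta$, then $M_{ij}=\sum_{l\geq\max(i,j)}\alpha_{il}\eta_{ll}\beta_{lj}$, which has the stated form. Conversely, given the estimates, $M_{ik}/M_{kk}$ and $M_{kj}/M_{kk}$ are $O(z^{-1})$ for $i,j<k$. So the last row and column can be cleared using $\cG_+$ on the left and $\cG_-$ on the right. This changes the other entries by $O(z^{\kappa_k-2})$, and we finish by induction on $k$.
\end{proof}

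Fix $r,r'\geq1$ with $r+r'=k-2$, and a point $\sigma\notin\tau$. Let
$$\epsilon=(1,\underbrace{0,\dots,0}_{r},\underbrace{1,\dots,1}_{r'},0).$$

\begin{proposition}\label{product}
Suppose that $\mu+\epsilon$ is a partition. Then there is an open embedding
$$\cY^\nu_{\mu,\tau}\times\C^{2rr'}\longrightarrow\cY^{(\nu,\,r'+1)}_{\mu+\epsilon,\,(\tau,\sigma)}.$$
\end{proposition}

\begin{proof}
Regard $\C^{2rr'}$ as the space of pairs $(B,C)$ of complex matrices of sizes $r\times r'$ and $r'\times r$. Put $D=z-\sigma+CB$, and form the block diagonal matrix
$$Q=\diag\left(z-\sigma,\ \begin{pmatrix}1&B\\C&D\end{pmatrix},\ 1\right).$$
The middle block has two factorizations:
\begin{align*}
\begin{pmatrix}1&B\\C&D\end{pmatrix}
&=\begin{pmatrix}1&0\\C&1\end{pmatrix}\begin{pmatrix}1&0\\0&z-\sigma\end{pmatrix}\begin{pmatrix}1&B\\0&1\end{pmatrix}\\
&=\begin{pmatrix}1&BD^{-1}\\0&1\end{pmatrix}\begin{pmatrix}1-BD^{-1}C&0\\0&D\end{pmatrix}\begin{pmatrix}1&0\\D^{-1}C&1\end{pmatrix}.
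\end{align*}
The first shows that $\coker Q\cong(\C[z]/(z-\sigma))^{r'+1}$. In the second, both $1-BD^{-1}C$ and $z^{-1}D$ are $1+O(z^{-1})$. Taking their Gauss decompositions, we see that $Q\in\cW_\epsilon$.

Let $M\in\cY^\nu_{\mu,\tau}$, and write the Gauss decompositions
$$M=\alpha_1\eta_1\beta_1,\qquad Q=\alpha_2\eta_2\beta_2,\qquad \beta_1\alpha_2=\alpha_3\eta_3\beta_3.$$
Then $MQ=\alpha\,(\eta_1\eta_3\eta_2)\,\beta$, where $\alpha$ and $\beta$ are upper and lower unitriangular matrices over $\C((z^{-1}))$. Removing polynomial parts one diagonal at a time, we find unique polynomial matrices $u$ and $v$, upper and lower unitriangular respectively, with $u^{-1}\alpha\in\cG_+$ and $\beta v^{-1}\in\cG_-$. Define
$$M*Q=u^{-1}MQv^{-1}.$$
This is a polynomial matrix in $\cW_{\mu+\epsilon}$, so it lies in $\cS_{\mu+\epsilon}$. It depends algebraically on $(M,B,C)$, since we have only inverted series with leading coefficient $1$. The determinants of $M$ and $Q$ are coprime, so the cokernel of $M*Q$ is $\coker M\oplus\coker Q$. We thus have a morphism between the varieties in the statement.

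To prove that it is injective, suppose that $M*Q=\tilde M*\tilde Q$. Then $MQ=u\tilde M\tilde Qv$ for some new polynomial matrices $u$ and $v$, upper and lower unitriangular respectively. Let
$$\gamma=\tilde M^{-1}u^{-1}M=\tilde QvQ^{-1}.$$
The first expression has poles only in $\tau$ and the second only at $\sigma$, so $\gamma$ is polynomial. Inserting the Gauss decompositions into the two expressions gives
$$\gamma=\tilde\beta_1^{-1}X_+\beta_1=\tilde\alpha_2X_-\alpha_2^{-1}.$$
Here $X_+$ is upper triangular, $X_-$ is lower triangular, and both have diagonal part in $\cG_0$. It follows that $X_+\alpha_3\eta_3\beta_3=\tilde\alpha_3\tilde\eta_3\tilde\beta_3X_-$, that is,
$$(\tilde\alpha_3\tilde\eta_3)^{-1}X_+\alpha_3\eta_3=\tilde\beta_3X_-\beta_3^{-1}.$$
This matrix is both upper and lower triangular, so it lies in $\cG_0$. Hence $X_+\in\cG$, and so $\gamma\in\cG$. A polynomial element of $\cG$ is the identity, which gives $M=u\tilde M$ and $Q=\tilde Qv$. By uniqueness of the Gauss decomposition, $u\in\cG_+$ and $v\in\cG_-$. Therefore $u=v=1$, $M=\tilde M$ and $Q=\tilde Q$.

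Finally, $n(\mu+\epsilon)-n(\mu)=rr'+\binom{r'+1}2$. By (\ref{dimn}), the source and target are smooth of the same pure dimension $2(n+rr')$. An injective morphism between such complex varieties is an open embedding, by Zariski's main theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}(a)]
We use induction on $\mu_2-\mu_{k-1}$. If this is zero, then $d=0$ and Theorem~\ref{main} applies. Otherwise, choose $r$ with $\mu_2=\dots=\mu_{r+1}>\mu_{r+2}$, and let $r'=k-2-r\geq1$. Then $\mu+\epsilon$ is a partition. Passing from $\mu$ to $\mu+\epsilon$ lowers $\mu_2-\mu_{k-1}$ by $1$ and lowers $d$ by $rr'$. Take $\sigma$ to be one of the new points of $\tau'$, and combine Proposition~\ref{product} with the inductive hypothesis.
\end{proof}

\subsection{Relatively compact subsets.}
Let $C_T(z)$ be the square matrix of size $k-1$ whose columns list the coefficients of $1,x,\dots,x^{k-2}$ in $G_1,\dots,G_{k-1}$. Put $\delta_T=\det C_T$. Division by $G_k$, together with (\ref{trunc}), gives an isomorphism of $\C[z]$-modules
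$$\C[x,z]/I_T\cong\coker C_T.$$
In particular $\delta_T\in I_T$. If $\delta_T\neq0$, then $G_1,\dots,G_k$ are independent over $\C[z]$.

We have $\delta_{T_0}=z^{n(\mu)}$. For $T$ in a small neighborhood $\Omega$ of $T_0$, the polynomial $\delta_T$ has $n(\mu)$ zeros in the open unit disk and none on its boundary. Factor it as $\delta_T^{\inn}\delta_T^{\out}$, where $\delta_T^{\inn}$ is the monic polynomial with those zeros. This factor is holomorphic in $T$. The ideal
$$I_T^{\inn}=I_T+(\delta_T^{\inn})$$
has colength $n(\mu)$, and $I_T^{\inn}/I_T$ is the summand of $\C[x,z]/I_T$ supported over $|z|>1$.

The ring $\C[x,z]/I_T^{\inn}$ is the cokernel of $C_T$ modulo $\delta_T^{\inn}$, which is a holomorphic family of linear maps of constant rank. At $T_0$ the ideal is $I_0$. So, after shrinking $\Omega$, the assignment $T\mapsto I_T^{\inn}$ is a holomorphic map $\Omega\to U_\mu$. Since $G_i\in I_T^{\inn}$, Lemma~\ref{tangent} shows that its differential at $T_0$ is injective. Shrink $\Omega$ again, so that this map is injective and so that all zeros of $\det T'$ lie in the open unit disk for $T\in\Omega$.

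\begin{proposition}\label{local}
Suppose that $|\tau_s|<1$ for all $s$. Then the open set $\{(h\,|\,T)\in\cY:T\in\Omega\}$ admits an injective holomorphic map to $\Hilb^n(S_\tau)$.
\end{proposition}

\begin{proof}
The module $\C[x,z]/F$ is supported over $\tau$, and $I_T\subset F$. Hence $I_T^{\inn}\subset F$. Define
$$\cI_M^{\inn}=I_T^{\inn}\oplus K_M\subset\cL.$$
By Proposition~\ref{forward}, $\cL/\cI_M\cong F/I_T$ as $\C[z]$-modules. Under this isomorphism, $\cI_M^{\inn}/\cI_M$ is the summand of $\cL/\cI_M$ supported over $|z|>1$. So $\cI_M^{\inn}$ is an $\cO$-submodule of $\cL$.

From $\C[x,z]=I_T^{\inn}\oplus\Lambda$ we get $\cL=\cI_M^{\inn}\oplus L$. The resulting projection $\cL\to L$ is the projection to $F$ along $K_M$, followed by reduction modulo $I_T^{\inn}$. Both are holomorphic in $M$. Thus $M\mapsto\cI_M^{\inn}$ is a holomorphic map to $\cU$.

Suppose that $M=(h\,|\,T)$ and $\tilde M=(\tilde h\,|\,\tilde T)$ have the same image. Intersecting with $F$ gives $I_T^{\inn}=I_{\tilde T}^{\inn}$, so $T=\tilde T$. The difference $G_0-\tilde G_0$ is a polynomial of degree at most $k-2$ in $x$, and it lies in $I_T^{\inn}$. Since $\delta_T^{\out}I_T^{\inn}\subset I_T$, equation (\ref{trunc}) gives
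$$\delta_T^{\out}\,(G_0-\tilde G_0)=\sum_{j=2}^kc_jG_{j-1},\qquad c_j\in\C[z].$$
Multiplying by $x$, and using (\ref{key}) and the independence of the $G_i$, we obtain
$$\delta_T^{\out}\,(h-\tilde h)=Tc.$$
The polynomial $\delta_T^{\out}$ is coprime to $\det T'$. So the last $k-1$ entries of $h-\tilde h$ form a vector in $T'\C[z]^{k-1}$. They satisfy the bounds (\ref{normal}), and hence vanish by Lemma~\ref{division}. This forces $c=0$, and then $h=\tilde h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}(b)]
Let $V\subset\cY^\nu_{\mu,\tau}$ be open and relatively compact. The action (\ref{scale}) gives isomorphisms $\rho_t:\cY^\nu_{\mu,\tau}\to\cY^\nu_{\mu,t\tau}$. For small $t\neq0$, the points $t\tau_s$ lie in the unit disk, and every matrix in $\rho_t(V)$ has $T\in\Omega$. Proposition~\ref{local} then gives an injective holomorphic map $V\to\Hilb^n(S_{t\tau})$. The surfaces $S_{t\tau}$ and $S_\tau$ are isomorphic by $(x,y,z)\mapsto(t^{-\ell}x,y,z/t)$. Finally, an injective holomorphic map between complex manifolds of the same dimension is a biholomorphism onto an open subset.
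\end{proof}

\end{document}
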